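# Counting companion forms

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $p$ be a large prime. Write $M_k$ and $S_k$ for the modular forms and cusp forms of level one and weight $k$ over $\mathbb F_p$, and let $\theta=q\,d/dq$. For even $k$ with $2\le k\le p-1$ put $k'=p+1-k$. A *companion* of $f\in S_k$ is a form $f'\in M_{k'}$ with $\theta f=\theta^kf'$. Let $c_k$ be the dimension of the space of $f\in S_k$ which have a companion.

For a prime $\ell\nmid 6p(p-1)$, let $d_\ell$ be the dimension of the space spanned by the Katz cusp forms of weight one on $\Gamma_1(p)$ over $\overline{\mathbb F}_\ell$ whose character has order greater than $4$. No nonzero form in this space lifts to characteristic zero. We prove that these two kinds of exceptional form obey a single bound.

THEOREM 1. *As $p\to\infty$,*
$$\sum_k c_k+\frac1{\log p}\sum_\ell d_\ell\log\ell\ \le\ \Big(\frac1{288}+o(1)\Big)p^2 .$$
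*Since $\sum_k\dim S_k\sim p^2/48$, the eigenforms with a companion number at most one sixth of the total dimension, asymptotically.*

The theorem bears on three questions.

The first is how often companions exist. By Gross [Gr] and Coleman and Voloch [CV], an ordinary eigenform has a companion exactly when its mod $p$ Galois representation splits at $p$. Buzzard and Taylor [BT] made this the starting point of their construction of weight one forms. Splitting is expected to be rare. That expectation is part of the conjectural count of representations unramified outside $p$ due to Khare and Centeleghe, and it is supported by the computations in [Ce]. The only general bound we know of is $c_k\le\min(\dim S_k,\dim M_{k'})$. This gives one half in place of one sixth, and says nothing when $k\le p/2$. We show that at least two thirds of that range is free of companions (Corollary 1).

The second is the question of Coleman and Greenberg: if the $p$-adic representation of an ordinary newform of weight at least two splits at $p$, must the form have complex multiplication? In level one there should then be no split forms. Weight two is understood (see [Z]). Ghate and Vatsal [GV] showed, under hypotheses, that a non-CM Hida family has finitely many split members, but without bounding their number. Corollary 2 bounds the number of split forms uniformly in the weights.

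The third is Serre's question, treated in [BT], of which mod $\ell$ forms of weight one lift to characteristic zero. Those which do not lift come from torsion in coherent cohomology; see [CG] and [Sch]. Theorem 2 is an asymptotic formula for the order of this torsion in terms of values of Riemann's theta function.

Our result falls short of what should be true. We do not show that companion forms have density zero, and we do not settle the question of Coleman and Greenberg.

Here is the plan. For each odd character $\chi$ modulo $p$, weight one forms with character $\chi$ give a line bundle of degree $g-1$ on $X_0(p)$, where $g$ is the genus. It usually has no sections in characteristic zero. In Section 1 we extend it across the fibre at $p$ so that pairs of companions become sections of its reduction. In Section 2 we show that the theta function of $J_0(p)$ is at most $e^{O(g)}$; a bound of the shape $g^{O(g)}$ would not suffice. In Section 3 we compute the order of the first cohomology group by arithmetic Riemann–Roch.

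The model for the argument is the bound on the index of irregularity obtained from the class number formula, as in Carlitz [Ca]. The passage between weight one and level $p$ on one side, and level one modulo $p$ on the other, goes back to Serre [S2], and the geometry in Section 1 is close to that of [Gr] and [CV]. Faltings' formulae were used to bound the order of an $H^1$ on modular curves by Edixhoven and de Jong in [EC]. The main external input is the asymptotic formula for the Faltings height of $J_0(p)$, due to Jorgenson and Kramer [JK] and resting on work of Abbes, Michel and Ullmo.

All implied constants are absolute, and all terms $o(1)$ are uniform in $k$ and $\chi$.

## 1. The fibre at $p$

Let $A=E_{p-1}$ and $B=E_{p+1}$ modulo $p$. We use the following standard facts (see [S1] and [E, §§3, 7]).

- The operator $\theta$ maps $M_k$ to $M_{k+p+1}$. It is injective on $S_k$ for $k<p$, and on $M_k$ for $0<k<p-1$.
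- At a supersingular point $A$ vanishes, $B$ does not, and $\theta f=\frac{k}{12}Bf$ for $f\in M_k$.
- Pulling back $B$ along an isogeny $\phi$ of supersingular curves, of degree prime to $p$, multiplies it by a fixed power of $\deg\phi$. This is due to Robert [R].

Let $\mathfrak M$ be the compactified moduli stack over $\mathbb Z_p$ of pairs $(E,H)$, where $H\subset E$ is a subgroup of order $p$ [DR]. Its special fibre is reduced. It consists of two copies of the level one stack, crossing transversally at the supersingular points. On the component $C_\infty$ the group $H$ is the kernel of Frobenius, and we use $E$ as parameter. On the component $C_0$ we use $E'=E/H$ as parameter; there $E=E'^{(p)}$, and the Cartier dual $H^D$ is the kernel of Frobenius on $E'$.

Let $\tau$ be the Teichmüller character of $\mathbb F_p^\times$, and let $\mathcal I$ be the $\tau$-eigenspace in the augmentation ideal of $H$. By Tate and Oort [TO], $\mathcal I$ is a line bundle, and the corresponding line bundle for $H^D$ is $\mathcal I^{-1}$. Moreover $\mathcal I$ maps isomorphically to the cotangent space of $H$ wherever $H$ is killed by Frobenius. Hence
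$$\mathcal I|_{C_\infty}=\omega_E,\qquad \mathcal I|_{C_0}=\omega_{E'}^{-1},\qquad \omega_E|_{C_0}=\omega_{E'}^{\,p}.\tag{1}$$
Put
$$\mathcal N_k=\omega_E\otimes\mathcal I^{k-1}(-\infty).$$
On the generic fibre, with a suitable convention for the diamond operators, this is the sheaf of weight one forms with character $\tau^{k-1}$ which vanish at the cusp $\infty$. By (1) it restricts to $\omega_E^k(-\infty)$ on $C_\infty$ and to $\omega_{E'}^{k'}$ on $C_0$.

At a supersingular point we have both descriptions of $\mathcal I$. Comparing them gives an isomorphism $\omega_{E'}^{-1}\to\omega_{E'}^{\,p}$, that is, a nonzero element $\gamma(E')\in\omega_{E'}^{p+1}$. A section of $\mathcal N_k$ on the geometric special fibre is therefore a pair $(s,s')$, consisting of a cusp form of weight $k$ and a form of weight $k'$, such that
$$s(E'^{(p)})=\gamma(E')^{k-1}s'(E')\quad\text{for all supersingular }E'.\tag{2}$$

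LEMMA 1. *The ratio $\gamma/B$ is constant on the supersingular points.*

Let $\phi:E_1'\to E_2'$ be an isogeny of supersingular curves of degree prime to $p$. It induces isomorphisms $H_1\to H_2$ and $H_1^D\to H_2^D$. Together these multiply the Cartier pairing by $\deg\phi$. So pulling back $\gamma$ multiplies it by a fixed power of $\deg\phi$. The same is true of $B$. Thus there is an integer $e$, independent of $\phi$, with
$$(\gamma/B)(E_2')=(\deg\phi)^e(\gamma/B)(E_1').$$
A supersingular curve has endomorphisms whose degree lies in any given class of $\mathbb F_p^\times$. Hence $p-1$ divides $e$. Any two supersingular curves are joined by an isogeny of degree prime to $p$, and the lemma follows.

LEMMA 2. *We have $c_k\le\dim H^0(\mathfrak M_{\mathbb F_p},\mathcal N_k)$.*

Suppose that $\theta f=\theta^kf'$. Since $U=T_p$ modulo $p$, the form $f|U$ lies in $S_k$. Comparing $q$-expansions gives an identity in weight $pk$:
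$$\theta^{k-1}f'=A^kf-(f|U)^p .$$
Evaluate it at a supersingular curve $E'$. The left side becomes
$$12^{1-k}\,k'(k'+1)\cdots(p-1)\,B(E')^{k-1}f'(E'),$$
and the numerical factor is nonzero. The right side becomes $-(f|U)(E'^{(p)})$, because $f|U$ is defined over $\mathbb F_p$. By Lemma 1 there is a constant $u\in\overline{\mathbb F}_p^\times$, depending only on $p$ and $k$, such that $(f|U,uf')$ satisfies (2).

The map $(f,f')\mapsto(f|U,uf')$ is linear, and we extend it to $\overline{\mathbb F}_p$. It is injective, since $f'=0$ forces $\theta f=0$ and so $f=0$. This proves the lemma.

We now pass from the stack to a scheme. The coarse space of $\mathfrak M$ is regular except at the supersingular points with $j=1728$ or $j=0$. There it has an equation $xy=p^e$, with $e=2$ or $3$ respectively. Put $e=1$ at the other supersingular points.

Let $\mathcal X/\mathbb Z$ be the regular model of $X=X_0(p)$ obtained by minimally resolving these singularities. It is semistable, and smooth away from $p$. The dual graph of its geometric fibre at $p$ has two vertices $C_\infty$ and $C_0$, joined by $g+1$ paths of lengths $e$. We have
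$$g=\frac p{12}+O(1),\qquad \sum\frac1e=\frac{p-1}{12}.$$

Let $L_k$ be the direct image of $\mathcal N_k$ on $X_{\mathbb Q_p}$. It is a line bundle, because $k$ is even and so the automorphism $-1$ acts trivially on $\mathcal N_k$.

LEMMA 3. *The bundle $L_k$ extends to a line bundle $\mathcal L_k$ on $\mathcal X_{\mathbb Z_p}$ with the following properties.*

1. *$\dim H^0(\mathcal X_{\mathbb F_p},\mathcal L_k)\ge c_k$.*
2. *Its degree is $k/12+O(1)$ on $C_\infty$, is $k'/12+O(1)$ on $C_0$, and is $O(1)$ on each other component.*

The automorphism groups of $\mathfrak M$ have order prime to $p$. So direct image to the coarse space is exact and commutes with base change. The direct image $\mathcal F$ of $\mathcal N_k$ is reflexive of rank one, and hence invertible on the regular locus.

At a singular point the stack has local equation $vw=p$, with $\mu_e$ acting on $v$ and $w$ by inverse characters. There $\mathcal F$ is generated by $v^a$ and $w^{e-a}$ for some $0\le a<e$. It is therefore isomorphic to the ideal $(p^a,w^e)$, which becomes invertible on the minimal resolution. Let $\mathcal L_k$ be the pullback of $\mathcal F$ to $\mathcal X_{\mathbb Z_p}$, modulo torsion.

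A section of $\mathcal N_k$ modulo $p$ gives a section of $\mathcal F/p$, and hence of $\mathcal L_k/p$. This map is injective, as one sees at the generic points of $C_\infty$ and $C_0$. So the first property follows from Lemma 2.

The restrictions of $\mathcal L_k$ to $C_\infty$ and $C_0$ are the direct images of $\omega^k(-\infty)$ and $\omega^{k'}$ on the $j$-line. These have the stated degrees. The degrees on the exceptional curves are nonnegative, since $\mathcal L_k$ is generated there by pulled back sections. They are bounded because the total degree is $p/12+O(1)$. This proves the lemma.

## 2. The theta function

Write the Jacobian of $X(\mathbb C)$ as $\mathbb C^g/(\mathbb Z^g+Z\mathbb Z^g)$ and put $Y=\operatorname{Im}Z$. Following Faltings [F], set
$$\|\vartheta\|(z)=(\det Y)^{1/4}\exp\big(-\pi\,{}^t(\operatorname{Im}z)Y^{-1}(\operatorname{Im}z)\big)\,|\vartheta(z;Z)|.$$
We view this as a function on $\operatorname{Pic}^{g-1}(X)$. It vanishes exactly at the line bundles which have a nonzero section.

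LEMMA 4. *We have $\sup\log\|\vartheta\|\le O(p)$.*

Write $z=a+Zb$ with $a,b\in\mathbb R^g$. Then
$$\|\vartheta\|^2=(\det Y)^{1/2}\Big|\sum_{n\in\mathbb Z^g}\exp\big(\pi i\,{}^t(n+b)Z(n+b)+2\pi i\,{}^tna\big)\Big|^2 .$$
After unfolding, the Fourier coefficient of this function at $(m,l)\in\mathbb Z^{2g}$ is
$$(\det Y)^{1/2}\int_{\mathbb R^g}\exp\big(\pi i\,{}^t(t+m)Z(t+m)-\pi i\,{}^tt\,\overline Z\,t-2\pi i\,{}^tl\,t\big)\,dt .$$
This Gaussian integral has absolute value $2^{-g/2}\exp(-\frac\pi2\,{}^t\overline\lambda Y^{-1}\lambda)$, where $\lambda=Zm-l$. The quantity ${}^t\overline\lambda Y^{-1}\lambda$ is the Hodge norm $\|\eta\|^2=\int_X\eta\wedge*\eta$ of the harmonic form $\eta$ Poincaré dual to $\lambda$. Therefore
$$\sup\|\vartheta\|^2\le\sum_{\eta\in H^1(X,\mathbb Z)}\exp\Big(-\frac\pi2\|\eta\|^2\Big).\tag{3}$$

Let $\mathcal G\subset X(\mathbb C)$ be the preimage under $j$ of the interval $[0,1728]$. It is a graph with $p+1$ edges, which we orient. Its complement is a union of two discs, so $H^1(X,\mathbb Z)$ injects into $H^1(\mathcal G,\mathbb Z)$.

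Each edge is the image of an $\mathrm{SL}_2(\mathbb Z)$-translate of the arc from $e^{2\pi i/3}$ to $i$. Fix a relatively compact neighbourhood of that arc. By the mean value inequality, the square of the integral of $\eta$ along an edge is at most a constant times the energy of $\eta$ on the corresponding translate of the neighbourhood. These translates cover $X$ with bounded multiplicity. So the real cochain $c(\epsilon)=\int_\epsilon\eta$ satisfies
$$\sum_\epsilon c(\epsilon)^2\le C\|\eta\|^2$$
for an absolute constant $C$.

The class of $c$ is integral. We may therefore write $c=c_\eta+d\varphi$, where $c_\eta$ is an integral cochain and $\varphi$ is a function on the vertices with values in $[0,1)$. Then $|c_\eta(\epsilon)-c(\epsilon)|\le1$ for every edge, and so
$$\sum_\epsilon c_\eta(\epsilon)^2\le2C\|\eta\|^2+2(p+1).$$
The cochain $c_\eta$ determines $\eta$. Hence the right side of (3) is at most
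$$\Big(e^{\pi/(2C)}\sum_{n\in\mathbb Z}e^{-\pi n^2/(4C)}\Big)^{p+1},$$
which proves the lemma.

## 3. Weight one forms

Let $\chi$ be an odd character modulo $p$ of order $d>4$, and put $K=\mathbb Q(\chi)$. Let $L_\chi$ be the line bundle on $X_K$ of weight one forms with character $\chi$ which vanish at $\infty$.

Let $\Sigma(d)$ be the set of even $k\in[2,p-1]$ such that $\tau^{k-1}$ has order $d$. The prime $p$ splits completely in $K$, and the primes $\mathfrak p\mid p$ correspond bijectively to the elements of $\Sigma(d)$. Under the embedding $K\subset\mathbb Q_p$ attached to $k$, the character $\chi$ becomes $\tau^{k-1}$ and $L_\chi$ becomes $L_k$.

The surface $\mathcal X_{\mathcal O_K}$ is regular and semistable. Take any extension of $L_\chi$ to it and twist by components of the fibres above $p$. In this way we obtain a line bundle $\mathcal L_\chi$ which is isomorphic to $\mathcal L_k$ at the prime attached to each $k\in\Sigma(d)$.

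We let $\hat h$ denote the absolute Néron–Tate height on $J_0(p)$, and $\Omega$ the relative dualising sheaf.

LEMMA 5. *The bundle $L_\chi$ has degree $g-1$ and no cohomology. The class $M=L_\chi^2\otimes\Omega^{-1}$ satisfies $\hat h(M)=O(\log p)$.*

First we recall from [S2] why there are no classical cusp forms of weight one, level $p$ and character $\chi$. By Deligne and Serre [DS], such a form would give an irreducible Artin representation of conductor $p$, with inertia acting by $\chi\oplus1$. Its projective image would contain an element of order $d\ge6$. It would therefore be dihedral, with inertia inside the cyclic subgroup of index two. This would produce a quadratic field unramified at every prime, which is impossible.

The Eisenstein space with character $\chi$ is one dimensional. Its generator has nonzero constant term at both cusps, because $L(0,\chi)$ and $L(0,\overline\chi)$ are nonzero. So $H^0(L_\chi)=0$. By Serre duality, $H^1(L_\chi)$ is dual to the space of weight one forms with character $\overline\chi$ which vanish at the cusp $0$. This space is zero for the same reasons. Riemann–Roch now gives $\deg L_\chi=g-1$.

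In $\operatorname{Pic}(X)\otimes\mathbb Q$, the classes $2L_\chi$ and $\Omega$ each differ from $\omega^2$ by a combination, with bounded coefficients, of the two cusps and the at most four elliptic points. The difference of the cusps is torsion. An elliptic point $x$ is a Heegner point of discriminant $-3$ or $-4$, and $\hat h(x-\infty)=O(\log p)$ by Michel and Ullmo [MU, §6]. The lemma follows. (Only the bound $o(p\log p)$ will be needed.)

THEOREM 2. *The group $H^1(\mathcal X_{\mathcal O_K},\mathcal L_\chi)$ is finite, and*
$$\log\#H^1(\mathcal X_{\mathcal O_K},\mathcal L_\chi)=\sum_{k\in\Sigma(d)}\Big(\frac1{288}+\frac1{96}\Big(\frac{2k}p-1\Big)^2+o(1)\Big)p\log p+\sum_{\sigma:K\to\mathbb C}\log\|\vartheta\|(L_\chi^\sigma).$$

Finiteness follows from Lemma 5. Put $n=[K:\mathbb Q]$. Give $\mathcal L=\mathcal L_\chi$ admissible metrics and $\Omega$ its Arakelov metric, and set $\mathcal M=\mathcal L^2\otimes\Omega^{-1}$. Let $h$ be the Faltings height of $J_0(p)$, and $\delta$ the Faltings invariant of $X(\mathbb C)$. Let $\delta_p=p/12+O(1)$ be the number of nodes in the geometric fibre at $p$.

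We use four formulae of Faltings [F]; see [MB] for the constant in the third, and [dJ] for the normalisations. The first is Riemann–Roch:
$$\widehat{\deg}\det R\Gamma(\mathcal L)=\tfrac12\mathcal L\cdot(\mathcal L-\Omega)+nh=\tfrac18(\mathcal M^2-\Omega^2)+nh.\tag{4}$$
Next, since $L_\chi$ has no cohomology, the determinant has a canonical generator over $K$. Its norm at $\sigma$ is $e^{-\delta/8}\|\vartheta\|(L_\chi^\sigma)^{-1}$. Computing the degree with this generator gives
$$\widehat{\deg}\det R\Gamma(\mathcal L)=-\log\#H^1(\mathcal L)+\frac{n\delta}8+\sum_\sigma\log\|\vartheta\|(L_\chi^\sigma).\tag{5}$$
The third is Noether's formula:
$$12nh=\Omega^2+n\delta_p\log p+n\delta-4ng\log2\pi.\tag{6}$$
The last is the Hodge index theorem:
$$\mathcal M^2=-2n\hat h(M)-\sum_{k\in\Sigma(d)}\mathcal E_k\log p.\tag{7}$$
Here $\mathcal E_k$ is defined as follows. Let $D$ be the vector of degrees of $\mathcal M$ on the components of the geometric fibre attached to $k$. Let $\psi$ be a function on the vertices of the dual graph whose Laplacian is $D$. Then $\mathcal E_k=\psi\cdot D$. The other fibres are irreducible and contribute nothing.

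Combining (4)–(7), the terms $\Omega^2$ and $\delta$ cancel. We obtain
$$\log\#H^1(\mathcal L)=\sum_{k\in\Sigma(d)}\Big(\frac h2+\frac{\mathcal E_k-\delta_p}8\log p+\frac{\hat h(M)}4+O(p)\Big)+\sum_\sigma\log\|\vartheta\|(L_\chi^\sigma).\tag{8}$$

It remains to evaluate the terms. The sheaf $\Omega$ has degree $g-1$ on each of $C_\infty$ and $C_0$, and degree zero on the exceptional curves. By Lemma 3,
$$D(C_\infty)=\frac{2k-p}{12}+O(1),\qquad D(C_0)=-\frac{2k-p}{12}+O(1),$$
and $D=O(1)$ at the at most three other vertices. The paths joining $C_\infty$ to $C_0$ have total conductance $\sum1/e=(p-1)/12$. Normalise $\psi(C_0)=0$. Then $\psi(C_\infty)=2k/p-1+O(1/p)$, and $\psi=O(1)$ at every vertex. Hence
$$\mathcal E_k=\frac p{12}\Big(\frac{2k}p-1\Big)^2+O(1).$$

Jorgenson and Kramer [JK, §6] prove that the Faltings height of $J_0(N)$ is $\frac g3\log N+o(g\log N)$, for squarefree $N$ prime to $6$. Thus $h/2=(\frac1{72}+o(1))p\log p$. Substitute these values and Lemma 5 into (8). Since $\frac1{72}-\frac1{96}=\frac1{288}$, Theorem 2 follows.

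We can now prove Theorem 1. As $H^0(\mathcal L_\chi)=0$, for each prime $\lambda$ of $K$ we have
$$H^0(\mathcal X_\lambda,\mathcal L_\chi)\cong H^1(\mathcal X_{\mathcal O_K},\mathcal L_\chi)[\lambda].$$
By Lemma 3, the primes above $p$ contribute at least $\sum_{k\in\Sigma(d)}c_k\log p$ to $\log\#H^1$.

Now let $\lambda$ lie above a prime $\ell\nmid6p(p-1)$. The moduli stack is tame at $\ell$, and the fibre of $\mathcal X$ is smooth. So $\mathcal L_\chi$ reduces to the sheaf of weight one forms with character $\chi\bmod\lambda$ which vanish at $\infty$. Its sections include the Katz cusp forms with that character. The primes above $\ell$ therefore contribute at least $\log\ell$ times the total dimension of the spaces of Katz cusp forms whose character has order $d$.

Apply Theorem 2 and Lemma 4, and sum over the possible orders $d>4$. This omits at most three values of $k$, and for each of them $c_k\le p/12+1$. We find that the left side of Theorem 1 is at most
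$$p\sum_k\Big(\frac1{288}+\frac1{96}\Big(\frac{2k}p-1\Big)^2\Big)+o(p^2).$$
There are $(p-1)/2$ values of $k$, and the mean of $(2k/p-1)^2$ tends to $\frac13$. So this equals $\frac{p^2}2(\frac1{288}+\frac1{288})+o(p^2)$, and Theorem 1 is proved.

COROLLARY 1. *As $p\to\infty$,*
$$\sum_{k\le p/2}c_k\le\Big(\frac13+o(1)\Big)\sum_{k\le p/2}\dim S_k .$$

If $\theta f=\theta^kf'$, then $\theta f'=\theta^{k'}f$. Requiring $f'$ to be cuspidal is one linear condition, and $f'$ determines $f$. Hence $c_k\le c_{k'}+1$. So the left side is at most $(\frac1{576}+o(1))p^2$, while $\sum_{k\le p/2}\dim S_k\sim p^2/192$.

COROLLARY 2. *For each even $k$ with $4\le k\le p-3$, choose any weight $w_k\ge2$ with $w_k\equiv k\pmod{p-1}$. Consider the normalised ordinary cuspidal eigenforms of level one and these weights over $\overline{\mathbb Q}_p$. The number of them whose $p$-adic Galois representation splits at $p$ is at most $(\frac1{288}+o(1))p^2$, uniformly in the choice of weights. In particular, asymptotically at most one sixth of the eigenforms of level one and weight less than $p$ are ordinary and split at $p$.*

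It is enough to show that there are at most $c_k$ such forms in weight $w=w_k$. Let $f$ be one of them, and let $\alpha$ be the unit root of its Hecke polynomial at $p$. Breuil and Emerton [BE, Théorème 1.1.3] show that splitting at $p$ makes the critical slope stabilisation of $f$ equal to $\theta^{w-1}G$, for an overconvergent form $G$ of weight $2-w$. Then $G|U=\alpha^{-1}G$, so $G$ is ordinary.

Let $W$ be the span of the ordinary stabilisations of all the split forms, over a sufficiently large finite extension of $\mathbb Q_p$. We obtain a linear map $F\mapsto G(F)$ from $W$ to the ordinary forms of weight $2-w$, such that
$$a_n(F)=n^{w-1}a_n(G(F))\qquad(p\nmid n).$$
By Serre [S1, §2.2], integral ordinary forms of weights $w$ and $2-w$ reduce to forms of weights $k$ and $k'$ respectively.

If $F$ is integral then so is $G(F)$. Otherwise a multiple of $G(F)$ would reduce to a nonzero form of weight $k'$ killed by $\theta$, and this is impossible because $4\le k'\le p-3$. Thus the lattice of integral forms in $W$ reduces to a space of cusp forms of weight $k$, of dimension $\dim W$, all of which have companions. Hence $\dim W\le c_k$, as required.

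Theorem 2 also shows the limit of the method. The constant $\frac1{288}$ comes from the full order of $H^1$. To lower it in this way, one would have to prove either that the theta values are extremely small, or that primes other than $p$ account for a definite part of the torsion. We can do neither.
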